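\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\TT{\mathbb T}
\def\O{\mathcal O}\def\X{\mathcal X}\def\Y{\mathcal Y}\def\W{\mathcal W}
\def\cZ{\mathcal Z}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\E{\mathcal E}
\def\m{\mathfrak m}\def\fa{\mathfrak a}\def\an{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ord}{ord}

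\begin{document}

\title[Non-algebraizability of the Emerton--Gee stack]{Triangular representations and non-algebraizability of the moduli of \'etale $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Q_p$ be finite, and let $\X_d$ be the Emerton--Gee stack of \'etale $(\varphi,\Gamma)$-modules of rank $d$ for $K$. We show that for $d\ge 2$, it is not the formal completion of any Noetherian algebraic stack with affine stabilizers. For $d\ge3$, the same holds for its special fibre. This is in contrast with the moduli of $\ell$-adic Langlands parameters for $\ell\ne p$. The obstruction comes from upper triangular representations. An algebraization would force them to satisfy an algebraic equation, whereas we prove that they are Zariski dense in $\X_d$. In characteristic $p$, we construct an explicit family in which their locus is transcendental.
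\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}
Fix a prime $p$ and a finite extension $K/\Q_p$ with absolute Galois group $G_K$. Our coefficients are the ring of integers $\O$ of a finite extension $E/\Q_p$, with uniformizer $\varpi$ and residue field $\F$. Emerton and Gee \cite{EG} constructed the moduli stack $\X_d$ over $\Spf\O$ of \'etale $(\varphi,\Gamma)$-modules of rank $d$. Its points with values in finite $\O$-algebras are the representations of $G_K$, and its versal rings are the Galois deformation rings. It is a \emph{formal} algebraic stack, and we ask whether it comes from an algebraic one.

\begin{defn}
A formal algebraic stack is \emph{algebraizable} if it is isomorphic to the completion, along a closed substack, of a Noetherian algebraic stack $\Y$ with affine stabilizers.
\end{defn}

We do not require $\Y$ to be of finite type, to be separated, to be defined over $\O$, or to have a moduli interpretation. Write $\X_{d,\F}:=\X_d\times_{\Spf\O}\Spec\F$; this is still a formal stack. The following two theorems hold for every $p$ and every $K$.

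\begin{thm}\label{thm-main}
\begin{enumerate}
\item If $d\ge2$, then $\X_d$ is not algebraizable.
\item If $d\ge3$, then $\X_{d,\F}$ is not algebraizable. In particular, $\X_d$ is not even the completion of a Noetherian $\varpi$-adic formal algebraic stack with affine stabilizers.
\end{enumerate}
\end{thm}

Let $\O'$ be the ring of integers of a finite extension of $E$. We say that a closed substack $\cZ\subset\X_d$ \emph{contains} a representation $G_K\to\GL_d(\O')$ if the corresponding map $\Spf\O'\to\X_d$ factors through $\cZ$.

\begin{thm}\label{thm-dense}
A closed substack of $\X_d$ which contains all upper triangular crystalline representations is equal to $\X_d$.
\end{thm}

Theorem \ref{thm-dense} is a global phenomenon. Inside each deformation ring, being triangular is a closed condition, and an absolutely irreducible residual representation of dimension at least $2$ has no triangular deformation at all.

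\begin{remark}
\begin{enumerate}
\item The bound in Theorem \ref{thm-main}(1) is sharp: $\X_1$ is algebraizable, by its explicit description in \cite{EG, Ph}. We do \emph{not} settle whether $\X_{2,\F}$ is algebraizable.
\item For $\ell\neq p$, the $\ell$-adic Langlands parameters of $K$ form an algebraic stack, locally of finite type \cite{DHKM}. For $\ell=p$, Wang-Erickson \cite{WE} algebraized the moduli of representations with a \emph{fixed} residual semisimplification. The theorem shows that this cannot be done once the semisimplification varies.
\item B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP2} proved that crystalline points are Zariski dense in every deformation ring. Theorem \ref{thm-dense} uses their result; the new step is to pass from triangular crystalline representations to all crystalline representations of regular weight.
\item Among recent works on the generic fibre, Le, Strauch and Wang \cite{LSW} determine the connected components of $\X_d$ and of its generic fibre. S.~Wang \cite{Wa} proves a smoothness theorem close to Proposition \ref{prop-period}(3) below.
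\end{enumerate}
\end{remark}

\subsection{Why algebraization?}
Overconvergence says that the formal power series describing a Galois representation are in fact analytic. It was proved for $(\varphi,\Gamma)$-modules by Cherbonnier and Colmez \cite{CC}. For $(\varphi,\tau)$-modules it was proved by Gao and Liu \cite{GL}, with a radius depending only on $K$ and $d$; their method approximates all representations by crystalline ones. Porat \cite{Po} later proved overconvergence for families parametrized by $\X_d$. It is natural to hope for one more step, from analytic to algebraic. That would put the Galois side of the categorical $p$-adic Langlands program \cite{EGH} on the same footing as for $\ell\ne p$. Our theorem says that this step is impossible. Overconvergence and crystalline approximation both enter the proof.

\subsection{Strategy of proof}
Let $\bar\rho$ be a sum of $d$ distinct characters. Its automorphism group is a torus, and its triangular deformations form an attracting locus for this torus. In an algebraic stack, attracting loci are algebraic. So an algebraization gives a nonzero equation for the triangular representations which still makes sense far away from $\bar\rho$.

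We contradict this in two ways. In characteristic $0$, we show that an equation holding on an open set of crystalline representations of given regular weights holds for all of them. This gives Theorem \ref{thm-dense}. In characteristic $p$, we use a rank $2$ family $D_t$ which is reducible for $t\ne0$ and irreducible for $t=0$. Among the extensions of the trivial character by cyclotomic twists of $D_t$, the triangular ones form a line. The slope of this line has an essential singularity at $t=0$.

\subsection{Structure of the paper}
The consequence of an algebraization is worked out in \S\ref{sec-tri}. Theorem \ref{thm-dense} is proved in \S\ref{sec-dense}. The family in characteristic $p$ is built in \S\ref{sec-family}, independently of \S\ref{sec-dense}. Theorem \ref{thm-main} is deduced in \S\ref{sec-proof}.

\subsection{Notations}\label{subsec-not}
All representations are continuous. The symbol $\O'$ always denotes the ring of integers of a finite extension of $E$. We regard rigid spaces as adic spaces. We use the following facts from \cite{EG} (see \S3.6, \S5.5 and \S6.7 there).
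\begin{itemize}
\item $\X_d$ is a Noetherian formal algebraic stack, whose reduced substack is of finite type over $\F$.
\item Let $A$ be of finite type over some $\O/\varpi^a$. There is a fully faithful functor, compatible with base change, from representations of $G_K$ with finite image on finite free $A$-modules to \'etale $(\varphi,\Gamma)$-modules over $A$. It is an equivalence if $A$ is local Artinian.
\end{itemize}
We write $R^\square_{\bar\rho}$ for the framed deformation ring of a representation $\bar\rho$ over a finite field.

\begin{thm}[\cite{BIP1, BIP2}]\label{thm-BIP}
The ring $R^\square_{\bar\rho}$ is reduced and $\O$-flat. Each of the following sets of closed points is Zariski dense in $\Spec R^\square_{\bar\rho}[1/p]$:
\begin{enumerate}
\item the absolutely irreducible points;
\item the crystalline points with regular Hodge--Tate weights.
\end{enumerate}
\end{thm}

\section{The triangular locus}\label{sec-tri}
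In this section, we show that an algebraization makes the triangular locus algebraic. Throughout, $\bar\rho=\chi_1\oplus\dots\oplus\chi_d$ is an \emph{ordered} sum of distinct characters $G_K\to\F^\times$.

\subsection{The triangular ideal}
A deformation of $\bar\rho$ is called \emph{triangular} if it has a $G_K$-stable flag of direct summands lifting the standard flag $\chi_1\subset\chi_1\oplus\chi_2\subset\cdots$. The next lemma is standard, cf.\ \cite[Ch.~1]{BC}.

\begin{lemma}\label{lem-tri}
Let $V$ be a deformation of $\bar\rho$ to a local Artinian $\O$-algebra $A$ with finite residue field. The image of $\O[G_K]$ in $\mathrm{End}_A(V)$ contains orthogonal idempotents $\iota_1,\dots,\iota_d$, with sum $1$, lifting the projections onto the $\chi_i$. Moreover:
\begin{enumerate}
\item A stable direct summand lifting $\chi_1\oplus\dots\oplus\chi_r$ must equal $\bigoplus_{i\le r}\iota_iV$.
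\item Take a basis of $V$ consisting of generators of the $\iota_iV$. Let $\fa\subset A$ be generated by the matrix entries below the diagonal. For a local map $A\to A'$, the deformation $V\otimes_AA'$ is triangular if and only if $\fa A'=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As the $\chi_i$ are distinct, the image of $\O[G_K]$ surjects onto $\F^d$ with nilpotent kernel, so idempotents lift. A stable summand $W$ is the direct sum of the $\iota_iW$, and each $\iota_iW$ is $0$ or $\iota_iV$. This gives (1), and (2) follows from (1) applied over $A'$.
\end{proof}

Passing to the limit, a deformation to a complete Noetherian local ring has a \emph{triangular ideal} $\fa$, compatible with base change.

\subsection{Algebraicity}
Let $\X$ be either $\X_d$ or $\X_{d,\F}$, and suppose that $\Y$ is an algebraization of $\X$. The automorphism group of $\bar\rho$ is $\TT=\mathbb G_m^d$, and its residual gerbe is $B\TT_\F$.

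We apply the local structure theorem \cite[Thms.~1.4, 1.6]{AHHR}, valid for any quasi-separated algebraic stack with affine stabilizers. It gives an \'etale morphism $[\Spec C/G]\to\Y$ which is an isomorphism over this gerbe. Here $G$ is a nice group scheme with fibre $\TT_\F$, and so it is a split torus after \'etale localization. Thus we have an \'etale morphism
\[ \W:=[\Spec C/\TT]\longrightarrow\Y, \]
and a $\TT$-fixed point $w\in(\Spec C)(\F)$ over $\bar\rho$, at which the map on stabilizers is an isomorphism. The ring $C$ is Noetherian, and it is graded by the character group of $\TT$. Its completion $\widehat C$ at $w$ is a versal ring of $\X$.

The lines $\chi_i\subset\bar\rho$ have degrees $\nu_i$ which form a basis of the character group. Call a degree $\sum n_i\nu_i$ \emph{positive} if $\sum in_i<0$. Thus $\nu_j-\nu_i$ is positive exactly when $i>j$. Let $J\subset C$ be generated by the homogeneous elements of positive degree; this is the ideal of the usual Bia{\l}ynicki-Birula attracting locus.

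\begin{prop}\label{prop-alg}
The triangular ideal of $\widehat C$ is $J\widehat C$.
\end{prop}
\begin{proof}
It is enough to work over $C_n:=C/\m_w^n$. The map $[\Spec C_n/\TT]\to\Y$ factors through $\X$. So $C_n$ is a graded $\O$-algebra carrying a $\TT$-equivariant $(\varphi,\Gamma)$-module. By the full faithfulness in \S\ref{subsec-not}, the corresponding deformation $V$ is a graded module on which $G_K$ acts in degree $0$. Then each $\iota_iV$ is graded, with a generator of degree $\nu_i$. In this basis, the $(i,j)$-entries have degree $\nu_j-\nu_i$. Hence $\fa$ is homogeneous and $\fa\subset JC_n$.

Suppose that the inclusion is strict. The $\O$-algebra $C_n/\fa$ is generated by homogeneous lifts of a basis of its cotangent space. So this space has a nonzero piece of positive degree. A nonzero functional on that piece defines a nonzero tangent vector $C_n/\fa\to\F[\varepsilon]$. No matrix entry which survives in $C_n/\fa$ has positive degree, and so the induced deformation to $\F[\varepsilon]$ is trivial. Since $\W\to\Y$ is \'etale, the tangent vector is a $\TT(\F[\varepsilon])$-translate of the zero vector. But $w$ is fixed by $\TT$, a contradiction.
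\end{proof}

\section{Density of triangular representations}\label{sec-dense}
In this section, we prove Theorem \ref{thm-dense} in a more precise form. Fix a closed substack $\cZ\subset\X_d$. The equality $\cZ=\X_d$ can be checked after enlarging $\O$, so we assume that $E$ contains all conjugates of $K$.

\subsection{Change of lattice}
The proof of the next lemma uses the interpolation between two lattices which underlies S-completeness in \cite{AHLH}.

\begin{lemma}\label{lem-lattice}
Let $L,L'$ be stable $\O'$-lattices in the same representation. If $\cZ$ contains $L$, then it contains $L'$.
\end{lemma}
\begin{proof}
Let $\varpi'$ be a uniformizer of $\O'$. Using scaling and the lattices $L'+\varpi'^kL$, we may assume $\varpi'L\subset L'\subset L$. In a suitable basis, $G_K$ acts on $L$ by block matrices $\left(\begin{smallmatrix}a&b\\ \varpi'c&e\end{smallmatrix}\right)$, and on $L'$ by $\left(\begin{smallmatrix}a&\varpi'b\\ c&e\end{smallmatrix}\right)$. The matrices $\left(\begin{smallmatrix}a&xb\\ yc&e\end{smallmatrix}\right)$ define a representation over $R=\O'\langle x,y\rangle/(xy-\varpi')$, and so a map $\Spf R\to\X_d$. Over $\O'\langle x^{\pm1}\rangle$ it is isomorphic to the base change of $L$. Since $R$ injects into this ring, the ideal of $\cZ$ vanishes in $R$. Now specialize to $(x,y)=(\varpi',1)$.
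\end{proof}

\subsection{The period map}
Fix regular weights $\lambda$, that is, integers $\lambda_{\sigma,1}<\dots<\lambda_{\sigma,d}$ for each $\sigma:K\to E$. We say that a crystalline representation has \emph{type} $\lambda$ if these are the jumps of the filtration on its covariant $D_{\mathrm{cris}}$. We collect some known results.

\begin{prop}\label{prop-period}
There is a flat $\O$-algebra $A$, topologically of finite type, and a map $\Spf A\to\X_d$, whose generic fibre $S$ has the following properties.
\begin{enumerate}
\item $S$ is smooth. Up to extension of scalars, its classical points give exactly the lattices in crystalline representations of type $\lambda$.
\item There is a family $\mathbf D$ of filtered $\varphi$-modules on $S$ which interpolates $D_{\mathrm{cris}}$, also at points with values in finite $E$-algebras.
\item At each classical point $s$, the completion of $S$ is formally smooth over the deformation groupoid of the filtered $\varphi$-module $\mathbf D_s$.
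\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Thm.~4.8.12, Prop.~4.8.10]{EG}, the crystalline substack of type $\lambda$ is a flat $p$-adic formal stack of finite type, and Kisin's crystalline deformation rings are versal for it. Take for $\Spf A$ a smooth cover of it. By \cite[\S3.3]{Ki}, $S$ is smooth, and it is formally smooth over the crystalline deformations of each classical point. These are identified by $D_{\mathrm{cris}}$ with the deformations of the filtered $\varphi$-module. This gives (1), and (3) once we have (2). For (2), the family over $A$ is overconvergent \cite{Po}. It therefore gives a family over the Robba ring on the reduced space $S$ whose fibres are crystalline of type $\lambda$, and \cite[\S5.2]{EGH} applies. (See also \cite[\S\S4.6--4.8]{EG} for a construction of $\mathbf D$ from Breuil--Kisin--Fargues modules.)
\end{proof}

Let $K_0$ be the maximal unramified subfield of $K$, of degree $f$ over $\Q_p$. Let $\cP$ be the irreducible $E$-variety of structures of filtered $\varphi$-module of type $\lambda$ on $(K_0\otimes E)^d$. The group $H=(\mathrm{Res}_{K_0/\Q_p}\GL_d)_E$ acts on it by change of basis. Cover $S$ by finitely many connected open affinoids $S_i$ on which $\mathbf D$ is free, and choose bases. By (3), the resulting maps
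\[ H^\an\times S_i\longrightarrow\cP^\an \]
are smooth. Their images $\Omega_i$ are therefore open, and they are $H$-stable.

Over $\overline E$, a filtered $\varphi$-module of type $\lambda$ amounts to a $d$-dimensional space with an automorphism $\Phi$ (induced by $\varphi^f$), and one full flag for each $\sigma$. Normalize $\val$ to be $1$ on a uniformizer of $K$. Weak admissibility means that
\[ \val\det(\Phi|W)\ge t_H(W) \]
for all $\Phi$-stable $W$, with equality for the whole space. Here $t_H(W)$ is the sum over all $\sigma$ of the jumps induced on $W$. Put $\mu_i=\sum_\sigma\lambda_{\sigma,i}$. If $\dim W=r$, then
\begin{equation}\label{eq-tH}
t_H(W)\ge\mu_1+\dots+\mu_r,
\end{equation}
with equality if and only if $W$ meets the $(d-r)$-dimensional step of every flag trivially.

\subsection{An identity principle}
The polydisc in the next proof, and the existence of weakly admissible filtrations over it, are known from \cite{FR, BS, He}. What we need in addition is a connected family of such filtrations.

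\begin{prop}\label{prop-identity}
If $\cZ$ contains all classical points of a non-empty open subset of $S$, then it contains all crystalline representations of type $\lambda$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Call $i$ \emph{good} if $\cZ$ contains all classical points of $S_i$. The pullback of $\cZ$ is defined by an ideal of $A$, and $S_i$ is smooth and connected. So $i$ is good as soon as this ideal vanishes on a non-empty open subset of $S_i$. In particular, some $i$ is good.

Suppose that $i$ is good and $\Omega_i\cap\Omega_j\neq\emptyset$. On a non-empty open subset of $S_j$, every classical point has the same rational representation as a classical point of $S_i$. By Lemma \ref{lem-lattice}, $j$ is good. So the open sets
\[ \Omega^+=\bigcup_{i\text{ good}}\Omega_i,\qquad \Omega^-=\bigcup_{i\text{ not good}}\Omega_i \]
are disjoint. It suffices to show that one of them is empty.

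\textbf{Step 2.} Let $Y'\to\cP$ be a morphism of varieties over a finite extension of $E$. Let $Y\subset Y'^{\an}$ be defined by finitely many (possibly no) inequalities $\val(g)\ge0$, with $g$ regular on $Y'$. Suppose that $Y$ is connected and that all its classical points are weakly admissible. We claim that $Y$ maps into $\Omega^+$ or into $\Omega^-$.

We must check that all points of $Y$, and not only the classical ones, map into $\bigcup\Omega_i$. Choose an open affinoid neighbourhood $H_0$ of $1$ in $H^\an$, and let $U_i\subset\Omega_i$ be the image of $H_0\times S_i$. It is a quasi-compact open subset of $\cP^\an$. So it is a finite union of sets defined, in affine charts, by inequalities between valuations of regular functions. Therefore
\[ \text{for every } y\in Y \text{ there is } h\in H \text{ with } hy\in\textstyle\bigcup_iU_i \]
is a first order statement about a valued field. It holds over $\overline E$, because weakly admissible modules are admissible \cite{CF}. By Robinson's model completeness theorem \cite{Ro}, it holds over every algebraically closed valued extension of $\overline E$, of any rank. Every point of the adic space $Y$ comes from such a field, and the claim follows.

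\textbf{Step 3.} Let $\cQ$ be the space of polynomials $Q=x^d+a_1x^{d-1}+\dots+a_d$ with
\[ \val(a_r)\ge\mu_1+\dots+\mu_r\quad(r<d),\qquad \val(a_d)=\mu_1+\dots+\mu_d. \]
It is a product of closed discs and a circle, and so it is connected. A polynomial lies in $\cQ$ exactly when every product of $r$ roots has valuation at least $\mu_1+\dots+\mu_r$, with equality for $r=d$. By \eqref{eq-tH}, the characteristic polynomial of $\Phi$ on a weakly admissible module lies in $\cQ$.

For $Q\in\cQ(\overline E)$, let $\Phi$ be multiplication by $x$ on $\overline E[x]/(Q)$. For every $\sigma$, take the flag whose $k$-dimensional step consists of the polynomials of degree $<k$. A stable subspace of dimension $r$ consists of the multiples of a divisor of $Q$ of degree $d-r$. It meets the $(d-r)$-dimensional step trivially. So equality holds in \eqref{eq-tH}, and this filtered module is weakly admissible. The construction is algebraic in $Q$. By Step 2, it maps all of $\cQ$ into one of the sets $\Omega^\pm$; call that set $\Omega$.

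Now fix $Q$. There are only finitely many stable subspaces, so the weakly admissible flags form a Zariski open subset of a product of flag varieties. This subset is connected, and it contains the flags just constructed. By Step 2, it maps into $\Omega$. Thus $\Omega$ contains every weakly admissible classical point at which $\Phi$ has a cyclic vector. Cyclicity is a dense Zariski open condition on $\cP$, so every $\Omega_i$ contains such a point. Hence every $\Omega_i$ meets $\Omega$, and the other set is empty.
\end{proof}

\subsection{Density}
The characters $G_K\to\overline\F^\times$ have only finitely many restrictions to inertia. So if $\F$ is large, there is a finite set $\Sigma$ of ordered sums of $d$ distinct $\F$-valued characters, such that every $d$-tuple of such restrictions occurs in $\Sigma$. The following implies Theorem \ref{thm-dense}.

\begin{thm}\label{thm-dense2}
If $\cZ$ contains every crystalline triangular deformation of every $\bar\rho\in\Sigma$ to every $\O'$, then $\cZ=\X_d$.
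\end{thm}
\begin{proof}
Fix regular weights $\lambda$. Choose crystalline characters $\delta_i$ with jumps $(\lambda_{\sigma,i})_\sigma$. After unramified twists, $\delta_1\oplus\dots\oplus\delta_d$ reduces to some $\bar\rho\in\Sigma$. Let $s\in S$ be a point giving this lattice. The eigenvalues $\alpha_i$ of $\Phi$ at $s$ have the distinct valuations $\mu_i$.

Let $s'$ be a classical point close to $s$. Its reduction is $\bar\rho$, and its eigenvalues $\alpha_i'$ satisfy $\val(\alpha_i'/\alpha_i-1)>0$. Let $W_r$ be the sum of the first $r$ eigenlines. Weak admissibility forces equality in \eqref{eq-tH} for $W_r$. So $W_r$ is a weakly admissible subobject, with jumps $\lambda_{\sigma,1},\dots,\lambda_{\sigma,r}$. The representation at $s'$ thus has a stable flag whose $i$-th graded piece is $\delta_i$ times a residually trivial unramified character. Intersecting with the lattice, we see that $s'$ is a triangular deformation of $\bar\rho$. So $\cZ$ contains $s'$.

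By Proposition \ref{prop-identity}, $\cZ$ contains all crystalline representations with regular weights. By Theorem \ref{thm-BIP}, its ideal vanishes in the framed deformation ring of \emph{every} residual representation. On an affine chart of $\X_d$, this ideal then lies in every power of every maximal ideal, and so it is zero.
\end{proof}

\section{A transcendental family in characteristic $p$}\label{sec-family}
In this section, we work with $(\varphi,\Gamma)$-modules for $\Q_p$ and with coefficients in $\F$-algebras. The goal is Proposition \ref{prop-family}.

\subsection{Explicit extensions}\label{subsec-ext}
As in \cite{EG}, $\Gamma$ is the Galois group of the cyclotomic $\Z_p$-extension. For an $\F$-algebra $A$, the coefficient ring is $A(\!(u)\!)$, with $\varphi(u)=u^p$. We fix a generator $\gamma$ of $\Gamma$ and some auxiliary data.
\begin{itemize}
\item If $p>2$, let $\Z_p^\times$ act on $\F_p(\!(X)\!)$ by $1+X\mapsto(1+X)^a$, and let $\Delta$ be its torsion subgroup. Take $u=\prod_{\delta\in\Delta}\delta(X)$ and $\gamma=1+p$. Put $y=\eta=1+X$ and $m=1$.
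\item If $p=2$, take $u=Y+Y^{-1}$, where $Y-1$ is the usual cyclotomic variable, and $\gamma=5$. Then $\gamma(u)=u+u^3+u^5$. Put $X=y=u$, $\eta=1+u+u^2$, $\Delta=\{1\}$ and $m=2$.
\end{itemize}
In both cases $X^2$ divides $u^m$, and
\[ \gamma(y)=y\varphi(\eta),\quad \eta\equiv1+X \bmod X^2,\quad \frac{\gamma(X)}X\equiv1\bmod X^2,\quad \frac{\gamma(u)}u\equiv1\bmod u^m. \]

Let $N$ be a finite free $A[\![u]\!]$-module with commuting semilinear operators $\varphi$ and $\gamma$. Assume that $D=N[1/u]$ is \'etale and that $(\gamma-1)N\subset u^mN$. Then $\gamma-1$ is topologically nilpotent, so $D$ is a $(\varphi,\Gamma)$-module. Put $N'=N\otimes_{\F_p[\![u]\!]}\F_p[\![X]\!]$ and $D'=N'[1/X]$, so that $D=D'^{\Delta}$. We have $D'=\bigoplus_{i=0}^{p-1}y^i\varphi(D')$, and we set $\psi(\sum y^i\varphi(x_i))=x_0$ as usual. Define
\[ \partial=\eta\gamma-1:D'\to D',\qquad \theta:D'\to D,\quad\theta(\xi)=\sum_{\delta\in\Delta}\delta\bigl(y\varphi(\xi)\bigr). \]
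The terms of $\theta(\xi)$ lie in distinct summands $y^i\varphi(D')$ with $i\ne0$. So $\theta$ is injective and $\psi\theta=0$. We also have $(\gamma-1)\theta=\theta\partial$.

For all $n\in\Z$ we have $(\gamma-1)X^nN'\subset X^{n+2}N'$. Hence
\begin{equation}\label{eq-shift}
\partial\xi\equiv X\xi \bmod X^{n+2}N'\qquad\text{for }\xi\in X^nN'.
\end{equation}
So $\partial$ is bijective on $D'$. Moreover, if $(e_j)$ is a basis of $N$, then $XN'$ is a free $A[\![\partial]\!]$-module with basis $(Xe_j)$.

Let $T$ be a new variable. For $\xi\in XN'$ we have $\theta(\xi)\in uN$, and we put
\[ x(\xi)=\sum_{k\ge0}\varphi^k\theta(\xi)\in N,\qquad a(\xi)=-\sum_{k\ge0}T^k\theta(\partial^{-k-1}\xi)\in D[\![T]\!]. \]
These satisfy
\begin{equation}\label{eq-cocycle}
(\gamma-1-T)a(\xi)=-\theta(\xi)=(\varphi-1)x(\xi).
\end{equation}
Work over $A[T]/T^n$, for any $n$. Let $D_T$ be the base change of $D$, with $\gamma$ replaced by $(1+T)^{-1}\gamma$. Define an extension $\E_N(\xi)$ of the trivial $(\varphi,\Gamma)$-module by $D_T$, by adding a basis vector $e_0$ with
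\[ \varphi(e_0)=e_0+a(\xi),\qquad\gamma(e_0)=e_0+(1+T)^{-1}x(\xi). \]
The two operators commute by \eqref{eq-cocycle}. The action of $\Gamma$ is continuous, since $\gamma-1$ is topologically nilpotent on the lattice spanned by $N$ and $e_0$. The extension splits if and only if there is $h\in D[T]/T^n$ with
\begin{equation}\label{eq-split}
a(\xi)=(\varphi-1)h,\qquad x(\xi)=(\gamma-1-T)h.
\end{equation}
Write $[\xi]$ for its class. This is an explicit form of Fontaine's map from $D^{\psi=1}$ to Iwasawa cohomology.

\begin{lemma}\label{lem-linear}
For $\ell\in A[\![T]\!]$, we have $[\ell(\partial)\xi]=\ell(T)[\xi]$.
\end{lemma}
\begin{proof}
The class is $A$-linear in $\xi$. Both $a$ and $x$ turn $\partial$ into $\gamma-1$. By \eqref{eq-cocycle}, the element $h=x(\xi)$ then splits $[\partial\xi]-T[\xi]$. In particular $[\partial^n\xi']=0$ for all $\xi'\in XN'$, and the lemma follows.
\end{proof}

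\subsection{A family of rank two}
Let $\alpha,\beta\in\F^\times$. Over $\F[t]$, put
\[ g=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\begin{pmatrix}t&1-t\\t-1&2-t\end{pmatrix},\qquad P=g\begin{pmatrix}1&0\\0&u\end{pmatrix}. \]
Note that $\det g=\alpha\beta$. Let $N$ be the free $\F[t][\![u]\!]$-module with basis $e_1,e_2$ on which $\varphi$ has matrix $P$. We construct $\gamma$ by successive approximation, as for the Wach modules of \cite{BLZ}. We have $P\gamma(P)^{-1}\equiv1\bmod u^m$, and $pk-1>k$ for $k\ge m$. So $G\mapsto P\varphi(G)\gamma(P)^{-1}$ is a contraction of $1+u^m\mathrm M_2(\F[t][\![u]\!])$. We take its fixed point as the matrix of $\gamma$.

Over $\F[t^{\pm1}]$, let $M$ be the rank one module with basis $e$ and
\[ \varphi(e)=\frac\beta t\,ue,\qquad \gamma(e)=\prod_{k\ge0}\varphi^k\Bigl(\frac u{\gamma(u)}\Bigr)e. \]
Both $N$ and $M$ satisfy the assumptions of \S\ref{subsec-ext}. At $t=1$, the module $N$ is the direct sum of the lines spanned by $e_1$ and $e_2$, and the second line is isomorphic to $M$.

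\begin{lemma}\label{lem-pi}
Over $\F[t^{\pm1}]$ there is a surjection $\pi:N\to M$, $e_j\mapsto w_je$, commuting with $\varphi$ and $\gamma$, with the following properties.
\begin{enumerate}
\item At $t=1$ we have $(w_1,w_2)=(0,\beta^{-1})$.
\item The constant term of $w_j$ lies in $\F[t]$. For $n\ge1$, the coefficient of $u^n$ has a pole of order at most $1+\log_pn$ at $t=0$.
\item The induced map $\F[\![t]\!](\!(u)\!)^2\to\F(\!(t)\!)(\!(u)\!)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_1,r_2$ be the rows of $g^{-1}$, so that $r_2=((1-t)/\alpha,\,t/\beta)$. Compatibility with $\varphi$ means that $w=(w_1,w_2)$ satisfies
\[ w=\frac\beta t\bigl(u\varphi(w_1)\,r_1+\varphi(w_2)\,r_2\bigr). \]
Modulo $u$, this is solved by $w=r_2$. For $n\ge1$, it expresses the coefficient of $u^n$ through coefficients of index at most $n/p$, with one division by $t$. So there is a unique solution with constant term $r_2$, and it satisfies (1) and (2). It is surjective because $t/\beta$ is a unit. By uniqueness, $\gamma\pi\gamma^{-1}=\pi$.

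Suppose that (3) fails. The kernel has rank one and is $\varphi$-stable. Choose $v$ in it which is not divisible by $t$. Then $\det(v,\varphi v)=0$, so $v\bmod t$ spans a $\varphi$-stable line in $\F(\!(u)\!)^2$. Thus $\varphi$ is triangular in some $\F[\![u]\!]$-basis of $N/tN$. Its determinant has $u$-adic valuation $1$, so one diagonal entry is a unit. This is impossible, since $P$ is nilpotent modulo $(t,u)$.
\end{proof}

Define $\ell_1,\ell_2\in\F[t^{\pm1}][\![T]\!]$ by $\pi(Xe_j)=\ell_j(\partial)(Xe)$. They are analogues in characteristic $p$ of the entries of Sprung's logarithm matrix \cite{Sp}. Step 1 below is modelled on Berger's treatment of universal norms \cite{Be}.

\begin{lemma}\label{lem-trans}
If $F\in\F[\![t,T]\!][z_1,z_2]$ is homogeneous and nonzero, then $F(\ell_2,-\ell_1)\ne0$ in $\F(\!(t)\!)[\![T]\!]$.
\end{lemma}
\begin{proof}
Write $\Lambda=\F[\![t,T]\!]$.

\textbf{Step 1.} \emph{The $\ell_j$ are linearly independent over $\Lambda$.} Suppose that $b_1\ell_1+b_2\ell_2=0$. The element $\xi=\sum b_j(\partial)(Xe_j)$ of $XN'$ is defined over $\F[\![t]\!]$, and $\pi(\xi)=0$. Lemma \ref{lem-pi}(3) remains true after the finite extension $\F_p(\!(X)\!)/\F_p(\!(u)\!)$. So $\xi=0$, and $b_1=b_2=0$.

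\textbf{Step 2.} \emph{Convergence.} In the topological basis $(X^{k+1}e)_{k\ge0}$, the operator $\partial$ has coefficients in $\F_p$. By \eqref{eq-shift}, the coefficient of $T^n$ in $\ell_j$ is an $\F_p$-linear combination of the coefficients of $u^k$ in $w_j$ with $k\le n$. So its pole at $t=0$ has order $O(\log n)$. Therefore $\ell_j$ converges on the whole punctured disc $0<|t|<1$ over the valued field $\F(\!(T)\!)$. More generally, the series with this growth form a $\Lambda$-subalgebra of $\F(\!(t)\!)[\![T]\!]$ which embeds in the ring of analytic functions on that disc.

\textbf{Step 3.} Suppose that $F(\ell_2,-\ell_1)=0$. Then $\ell_1/\ell_2$ is algebraic over the fraction field of $\Lambda$. So $s=c\ell_1/\ell_2$ is integral over $\Lambda$ for some nonzero $c\in\Lambda$. Elements of $\Lambda$ are bounded by $1$ on the punctured disc. Hence the meromorphic function $s$ is analytic there, and bounded by $1$. Write $s=\sum_{i\in\Z}s_it^i$ with $s_i\in\F(\!(T)\!)$. We have $|s_i|r^i\le1$ for all $0<r<1$. So $s_i=0$ for $i<0$, and $|s_i|\le1$ for $i\ge0$. Thus $s\in\Lambda$, which contradicts Step 1.
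\end{proof}

\begin{lemma}\label{lem-nonsplit}
At $t=1$, the extension $\E_M(Xe)$ over $\F[T]/T^n$ is non-split for large $n$.
\end{lemma}
\begin{proof}
Suppose that $h=\sum_{k<n}h_kT^k$ solves \eqref{eq-split}. Applying $\psi$ to the first equation gives $\psi(h_k)=h_k$. The second equation gives $x(Xe)=(\gamma-1)^nh_{n-1}$.

For $b\in\F(\!(X)\!)$, we have $\psi(be)=\psi(b/(\beta u))\,e$ and $\ord_X\psi(b)\ge\ord_X(b)/p-1$. Since $\ord_Xu\le p$, every element fixed by $\psi$ lies in $X^{-4}M'$. So $x(Xe)\in X^{2n-4}M'$. But $x(Xe)\ne0$, because $(1-\varphi)x(Xe)=\theta(Xe)\neq0$. This bounds $n$.
\end{proof}

\subsection{The family}
We now return to an arbitrary $K$. Let $B=\F[t][\![T,z_1,z_2]\!]$, with the topology defined by $I=(T,z_1,z_2)$. Let $\m=(t-1)+I$, and let $\widehat B=\F[\![t-1,T,z_1,z_2]\!]$ be the completion at $\m$.

\begin{prop}\label{prop-family}
Suppose that $d\ge3$ and that $\F$ is large enough. There is a map $\Spf B\to\X_{d,\F}$ whose fibre at $\m$ is an ordered sum of distinct characters, and whose triangular ideal $\fa\subset\widehat B$ satisfies
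\[ \fa\ne0,\qquad \fa\cap B=0. \]
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{Construction.} Put $\xi=z_1Xe_1+z_2Xe_2$. The extensions $\E_N(\xi)$ form a compatible system over the rings $B/I^n$. The fibre at $\m$ is a sum of three characters of $G_{\Q_p}$. We order them as $\chi_1,\chi_2,\chi_3$, corresponding to $e_1,e_0,e_2$. Add constant unramified characters $\chi_4,\dots,\chi_d$ as direct summands, and restrict the family to $K$ \cite[\S3.7]{EG}.

Let $K'$ be the Galois closure of $K/\Q_p$. Changing $\alpha$ and $\beta$ twists $\chi_1$ and $\chi_3$ by arbitrary unramified characters. So for large $\F$, we can make all the $\chi_i$ distinct on $G_{K'}$. By Lemma \ref{lem-tri}(1), a $G_{K'}$-stable lift of the standard flag is unique, and hence $G_{\Q_p}$-stable. Thus $\fa$ can be computed using $G_{\Q_p}$.

\textbf{Step 2.} \emph{The triangular locus.} Over an Artinian quotient of $\widehat B$, the map $\pi$ is defined, and $\E_N(\xi)/\ker\pi=\E_M(\pi\xi)$. The subobjects $\ker\pi$ and $\E_N(\xi)$ lift the first and third steps of the standard flag. By Lemma \ref{lem-tri}(1), they belong to any stable flag lifting it. A lift of the second step is then the same as a splitting of $\E_M(\pi\xi)$. So the family is triangular if and only if $[\pi\xi]=0$. By Lemma \ref{lem-linear},
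\[ [\pi\xi]=(z_1\ell_1+z_2\ell_2)\,[Xe]. \]
Hence $\fa\subset(z_1\ell_1+z_2\ell_2)\widehat B$. Modulo $(t-1,z_1,z_2^2,T^n)$, the class equals $\beta^{-1}z_2[Xe]$. This is nonzero for large $n$ by Lemma \ref{lem-nonsplit}, so $\fa\neq0$.

\textbf{Step 3.} Suppose that $\fa\cap B$ has a nonzero element. Let $F\in\F[t][\![T]\!][z_1,z_2]$ be one of its nonzero homogeneous parts with respect to $z_1,z_2$. Then $F$ is divisible by $z_1\ell_1+z_2\ell_2$ over $\F[\![t-1,T]\!]$, and so $F(\ell_2,-\ell_1)=0$. This identity takes place in $\F[t^{\pm1}][\![T]\!]$, which is a subring of both $\F[\![t-1,T]\!]$ and $\F(\!(t)\!)[\![T]\!]$. It contradicts Lemma \ref{lem-trans}.
\end{proof}

\section{Non-algebraizability}\label{sec-proof}
In this section, we prove Theorem \ref{thm-main}. We may replace $\O$ by an unramified extension, with residue field $\F_q$ say. Indeed, if $\Y$ is an algebraization of the old stack, then the new one is a completion of $\Y\times\Spec\Z[x]/(x^{q-1}-1)$. So $\F$ can be taken as large as we need.

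\subsection{Mixed characteristic}
\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Suppose that $\Y$ is an algebraization of $\X_d$. Let $\Sigma$ be as in Theorem \ref{thm-dense2}. For $\bar\rho\in\Sigma$, take $C$, $w$ and $J$ as in Proposition \ref{prop-alg}. Let $W_{\bar\rho}$ be the union of the irreducible components of $\Spec C/J$ passing through $w$.

The ring $\widehat C$ is versal at $\bar\rho$, and $d\ge2$. By Theorem \ref{thm-BIP}(1), no minimal prime of $\widehat C$ contains the triangular ideal $J\widehat C$. Therefore no generic point of $W_{\bar\rho}$ is a generic point of $\Spec C$. Now $W_{\bar\rho}$ is $\TT$-stable, and $[\Spec C/\TT]\to\Y$ is \'etale. So the generic points of $W_{\bar\rho}$ do not map to generic points of $\Y$.

Let $Z\subset\Y$ be the closure of the images of all the $W_{\bar\rho}$, with its reduced structure. As $\Sigma$ is finite, $Z$ is the closure of finitely many non-generic points. So it contains no generic point of $\Y$.

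A triangular deformation of $\bar\rho\in\Sigma$ to $\O'$ is induced by a local map $\widehat C\to\O'$. This map kills $J$ by Proposition \ref{prop-alg}, and so $\Spec\O'$ maps into $W_{\bar\rho}$. Thus the closed substack $Z\times_\Y\X_d$ satisfies the hypothesis of Theorem \ref{thm-dense2}, and it equals $\X_d$. The ideal of $Z$ then vanishes in $\widehat C$, and hence in the local ring of $C$ at $w$. But the spectrum of this local ring is flat over $\Y$, so its image contains a generic point. This is a contradiction.
\end{proof}

\subsection{Characteristic $p$}
\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Suppose that $\Y$ is an algebraization of $\X_{d,\F}$, and take the map $\Spf B\to\X_{d,\F}$ of Proposition \ref{prop-family}. The ring $B$ is $I$-adically complete. It is excellent, since it is Noetherian and finite over its subring of $p$-th powers. For such a ring and a Noetherian stack with affine stabilizers, we have $\Y(B)=\varprojlim\Y(B/I^n)$ by \cite[Cor.~1.5]{HR}. So our map extends to $\Spec B\to\Y$.

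Apply Proposition \ref{prop-alg} to the fibre at $\m$. As $[\Spec C/\TT]\to\Y$ is \'etale, there is a local, essentially \'etale $B_\m$-algebra $B'$ and a lift $\Spec B'\to\Spec C$ which sends the closed point to $w$. We get
\[ J\widehat{B'}=\fa\widehat{B'}\neq0. \]
So $JB'$ is a nonzero ideal of the domain $B'$. Since $B'$ is algebraic over $B$, this ideal contains a nonzero element of $B$. That element lies in $\fa\widehat{B'}\cap\widehat B=\fa$, contradicting $\fa\cap B=0$.

Finally, if $\X_d$ were the completion of a Noetherian $\varpi$-adic formal algebraic stack with affine stabilizers, then the reduction of that stack modulo $\varpi$ would algebraize $\X_{d,\F}$.
\end{proof}

\end{document}
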